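\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{Cartan determinants in global dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cartan determinant conjecture for finite-dimensional
algebras of global dimension three over an arbitrary field. We prove
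that the Cartan determinant is $1$ if the Euler form is symmetric, if
it is weakly non-negative, or if its symmetric part has at most one
negative eigenvalue. The last case includes all such algebras with two
simple modules. The proof expresses the sign of the determinant
through the index of a vector field which is built from submodules of
modules of projective dimension at most one. The conjecture for
arbitrary algebras of global dimension three is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite-dimensional algebra over a field $k$, with simple
modules $S_1,\dots,S_n$ and projective covers $P_1,\dots,P_n$. Its
Cartan matrix is $C_A=([P_j:S_i])_{i,j}$. It goes back to Eilenberg
\cite{Eilenberg} that $\det C_A=\pm1$ if $A$ has finite global
dimension, and the Cartan determinant conjecture asserts that the
value $-1$ does not occur.

Zacharia \cite{Zacharia} proved the conjecture in global dimension at
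most two. It is also known for positively graded algebras and algebras
with radical cube zero (Wilson \cite{Wilson}, Fuller and
Zimmermann-Huisgen \cite{FZH}, see also Saor\'{\i}n \cite{Saorin}),
for left serial algebras \cite{BFVZ}, and for quasi-hereditary
algebras \cite{BF}. The representation-finite case was recently
established by Enomoto \cite{Enomoto} and by Chen and Guo
\cite{ChenGuo}, and geometric analogues are studied by Liu, Shen and
Zhang \cite{LSZ}. The algebraic proofs rest either on a grading or on
an induction which removes one simple module at a time. Neither tool
is available for a general algebra of global dimension three. For
instance, Zacharia's induction needs a simple module of projective
dimension at most one, and such a module need not exist even when
$n=2$ (see \cite{Happel}). In this paper we replace these tools by a
topological argument.

Assume that $A$ has finite global dimension. Let $V$ be the real
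vector space with basis $[S_1],\dots,[S_n]$, and write $x\geq0$ if all
coordinates of $x\in V$ are non-negative. The Euler form
\begin{equation*}
\langle M,N\rangle=\sum_{i\geq0}(-1)^i\dim_k\Ext^i_A(M,N)
\end{equation*}
is a non-degenerate bilinear form on $V$. We put
$q(x)=\langle x,x\rangle$, and we denote by $\Phi$ the Coxeter
transformation, so that $\langle x,y\rangle=-\langle y,\Phi x\rangle$.
The negative index of $q$ is the largest dimension of a subspace on
which $q$ is negative definite. Our main result is the following.

\begin{theorem}
\label{theorem_main}
Let $A$ be a finite-dimensional algebra of global dimension at most
three over any field. If $\det C_A=-1$, then both of the following
statements hold.
\begin{enumerate}
\item[(i)] There exists $x\in V$ with $x\geq0$, $\Phi x\geq0$ and
$q(x)<0$.
\item[(ii)] The negative index of $q$ is at least two.
\end{enumerate}
\end{theorem}

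\begin{corollary}
\label{corollary_main}
Let $A$ be a finite-dimensional algebra of global dimension at most
three over any field. Then $\det C_A=1$ in each of the following
cases.
\begin{enumerate}
\item[(a)] The Euler form is symmetric. More generally, some
projective generator has the same composition factors, counted with
multiplicity, as some injective module.
\item[(b)] The form $q$ is weakly non-negative, i.e.\ $q(x)\geq0$ for
all $x\geq0$.
\item[(c)] The negative index of $q$ is at most one.
\item[(d)] The algebra $A$ has at most two simple modules.
\end{enumerate}
\end{corollary}

If $k$ is algebraically closed, then all these hypotheses can be read
off from $C_A$, and the first one in (a) says that $C_A$ is symmetric.
They do not determine the sign for numerical reasons alone. For
example the matrix
$\left(\begin{smallmatrix}2&3\\3&4\end{smallmatrix}\right)$ is
symmetric, has one negative eigenvalue and has determinant $-1$. It is
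the Cartan matrix of an algebra with radical square zero, but by the
corollary not of any algebra of global dimension at most three.

The idea of the proof is as follows. Suppose that we attach to every
unit vector $\theta\in V$, continuously in $\theta$, a vector
$x(\theta)$ with $\langle\theta,x(\theta)\rangle>0$. If
$\det C_A=-1$, then an index computation forces $x(\theta)$ to be a
negative multiple of $\theta$ somewhere in each component of the set
$\{q<0\}$. On the other hand, if the global dimension is at most
three, then we can construct $x(\theta)$ from modules in such a way
that this does not happen outside an explicit convex cone $\calB$.
Hence $\calB$ meets every component of $\{q<0\}$, and Theorem
\ref{theorem_main} follows from the properties of $\calB$.

We stress that these results fall short of the full conjecture in
global dimension three. Conditions (i) and (ii) can hold
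simultaneously, for example for a product of two wild Kronecker
algebras, and we do not know how to extend our vector field across
$\calB$ in general. We prove nothing in global dimension four or more.

The paper has four further sections. In \S \ref{section_preliminaries}
we fix the notation and recall some facts about weights and vector
fields. The index computation is carried out in \S
\ref{section_forms}. In \S \ref{section_separation} we define $\calB$
and show that it meets every component of $\{q<0\}$ if $\det C_A=-1$.
Finally in \S \ref{section_applications} we show that the Euler form
is non-positive on $\calB$ and deduce the results stated above.

\section{Preliminaries}
\label{section_preliminaries}

This section contains the standard material that we need. Throughout,
$A$ is a non-zero finite-dimensional $k$-algebra of finite global
dimension, modules are finite-dimensional left modules, and
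$D=\Hom_k(-,k)$.

\subsection{The Euler form}

We write $[M]\in V$ for the class of a module $M$, and we omit the
brackets inside the Euler form. The function $[M]\mapsto\dim_kM$
extends to a linear form $\dim:V\to\RR$. Let $I_i$ be the injective
envelope of $S_i$ and put $e_i=\dim_k\End_A(S_i)$. For
$x=\sum_ix_i[S_i]$ we have
\begin{equation}
\label{eqn_coordinates}
\langle P_i,x\rangle=e_ix_i=\langle x,I_i\rangle,\qquad
\langle A,x\rangle=\dim x=\langle x,DA\rangle .
\end{equation}

By the discriminant of a non-degenerate real bilinear form we mean the
sign of the determinant of its Gram matrix. This sign is independent
of the basis. The classes $[P_i]$ form a basis of $V$, and by
(\ref{eqn_coordinates}) the Gram matrix of the Euler form in this
basis is $\mathrm{diag}(e_1,\dots,e_n)\,C_A$. Hence the Euler form has
discriminant $\det C_A$.

\subsection{Weights}

Every $\theta\in V$ defines an additive function
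$\langle\theta,-\rangle$ on modules. The following notions come from
King's theory of stability \cite{King}. They are the non-zero objects
of the numerical torsion and torsion-free classes of Baumann,
Kamnitzer and Tingley \cite{BKT}.

\begin{definition}
A non-zero module $X$ is $\theta$-positive if
$\langle\theta,Q\rangle>0$ for every non-zero quotient $Q$ of $X$. A
non-zero module $N$ is $\theta$-negative if
$\langle\theta,L\rangle<0$ for every non-zero submodule $L$ of $N$.
\end{definition}

\begin{lemma}
\label{lemma_weights}
\begin{enumerate}
\item[(i)] For a fixed module $X$, the set of $\theta$ for which $X$
is $\theta$-positive is open in $V$.
\item[(ii)] If $X$ is $\theta$-positive and $N$ is $\theta$-negative,
then $\Hom_A(X,N)=0$.
\item[(iii)] If $\langle\theta,M\rangle>0$, then $M$ has a
$\theta$-positive submodule. If $\langle\theta,M\rangle<0$, then $M$
has a $\theta$-negative quotient.
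\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because the quotients of $X$ have only finitely many
classes in $V$. In (ii) the image of a non-zero homomorphism would
have both positive and negative weight. For (iii) choose a submodule
$X$ of $M$ which is minimal with $\langle\theta,X\rangle>0$. Every
proper submodule $L$ of $X$ satisfies $\langle\theta,L\rangle\leq0$,
and so $\langle\theta,X/L\rangle>0$. The second assertion is dual.
\end{proof}

\subsection{The index of a vector field}
\label{subsection_index}

Let $U$ be an open subset of a sphere of positive dimension. A
continuous tangent vector field $\xi$ on $U$ with compact zero set has
an integer index $\ind(\xi,U)$, namely its intersection number with
the zero section (see \cite[Chap.\ 5]{Hirsch}). We use three
properties.
\begin{enumerate}
\item[(I1)] If $\xi$ has no zeros, then $\ind(\xi,U)=0$.
\item[(I2)] If $(\xi_t)_{t\in[0,1]}$ is a homotopy of vector fields
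and $\{(v,t):\xi_t(v)=0\}$ is a compact subset of $U\times[0,1]$, then
$\ind(\xi_0,U)=\ind(\xi_1,U)$.
\item[(I3)] If $\xi$ is smooth and has finitely many zeros, all of
them non-degenerate, then $\ind(\xi,U)$ is the sum of the signs of the
determinants of the linearizations of $\xi$ at its zeros.
\end{enumerate}

\section{Bilinear forms of negative discriminant}
\label{section_forms}

In this section $V$ is any real vector space of finite dimension at
least two, with a non-degenerate bilinear form $\langle-,-\rangle$
which need not be symmetric. Put $q(v)=\langle v,v\rangle$. Fix an
auxiliary Euclidean inner product on $V$ with unit sphere $\Sigma$,
and let
\begin{equation*}
U=\{v\in\Sigma: q(v)<0\}.
\end{equation*}
If $x$ is a continuous map from an open subset of $\Sigma$ to $V$,
then $\xi_x$ denotes the vector field whose value at $v$ is the
component of $x(v)$ tangent to $\Sigma$. Thus $\xi_x(v)=0$ if and only
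if $x(v)\in\RR v$.

\begin{lemma}
\label{lemma_components}
Let $r$ be the negative index of $q$. If $r=1$, then $U$ has two
connected components, which are exchanged by $v\mapsto-v$. If
$r\geq2$, then $U$ is connected.
\end{lemma}

\begin{proof}
Diagonalize $q$ and shrink to zero the coordinates with non-negative
coefficient. This is a deformation retraction of $\{v\in V:q(v)<0\}$
onto $\RR^r\setminus\{0\}$ which commutes with $v\mapsto-v$.
\end{proof}

\begin{proposition}
\label{proposition_index}
Assume that the discriminant is $-1$. Then $U$ is non-empty, and there
is a linear map $T:V\to V$ with the following properties.
\begin{enumerate}
\item[(i)] $\langle v,Tv\rangle>0$ for all $v\neq0$.
\item[(ii)] For every connected component $U_0$ of $U$, the field
$\xi_T$ has finitely many zeros on $U_0$ and
$\ind(\xi_T,U_0)\in\{1,2\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a basis and let $G$ be the Gram matrix. Condition (i) says that
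the symmetric part of $GT$ is positive definite. This is an open
condition, and it holds for $T=G^{-1}$. We may therefore choose $T$
satisfying (i) with pairwise distinct complex eigenvalues. All
matrices on the segment from $GT$ to the identity have positive
definite symmetric part, so they are invertible. Hence $\det(GT)>0$
and $\det T<0$. It follows that $T$ has an odd number of negative real
eigenvalues, say $\lambda_1<\dots<\lambda_s<0$.

The zeros of $\xi_T$ on $\Sigma$ are the real unit eigenvectors of
$T$. If $Tv=\lambda v$, then $\lambda q(v)=\langle v,Tv\rangle>0$, so
$v\in U$ if and only if $\lambda<0$. Thus the zeros in $U$ are
$\pm v_1,\dots,\pm v_s$, where $v_j$ is a unit eigenvector for
$\lambda_j$. In particular $U$ is non-empty.

Identify the tangent space at $\pm v_j$ with $V/\RR v_j$. The
linearization of $\xi_T$ at either point is the map induced by
$T-\lambda_j$. Its determinant is the product of $\mu-\lambda_j$ over
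the other eigenvalues $\mu$ of $T$. Pairs of complex conjugate
eigenvalues contribute positive factors, so this determinant has sign
$(-1)^{j-1}$. Since $s$ is odd we have $\sum_{j=1}^s(-1)^{j-1}=1$.

By Lemma \ref{lemma_components}, either $U_0$ contains exactly one of
$\pm v_j$ for every $j$, or it contains both for every $j$. By (I3)
the index is $1$ in the first case and $2$ in the second.
\end{proof}

\section{The separating cone}
\label{section_separation}

From now on $A$ has global dimension at most three, and $V$ carries
the Euler form. We keep the notation $\Sigma$ and $U$ of \S
\ref{section_forms}.

\subsection{Statement of result}

Let $\calX$ be the class of modules which embed in a module of
projective dimension at most one. Let $\calN$ be the class of modules
of injective dimension at most two.

\begin{definition}
The separating cone of $A$ is the closed convex cone
\begin{equation*}
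\calB=\{\theta\in V:\langle\theta,X\rangle\leq0\leq
\langle\theta,N\rangle\text{ for all }X\in\calX,\ N\in\calN\}.
\end{equation*}
\end{definition}

\begin{lemma}
\label{lemma_cone}
Every non-zero $\theta\in\calB$ satisfies $\theta\geq0$,
$\Phi\theta\geq0$ and $\langle\theta,A\rangle<0$.
\end{lemma}

\begin{proof}
Since $I_i\in\calN$ and $P_i\in\calX$, we have
$\langle\theta,I_i\rangle\geq0$ and
$\langle P_i,\Phi\theta\rangle=-\langle\theta,P_i\rangle\geq0$ for all
$i$. The first two assertions now follow from (\ref{eqn_coordinates}).
As $\Phi\theta\neq0$, we also obtain
$\langle\theta,A\rangle=-\dim\Phi\theta<0$.
\end{proof}

\begin{theorem}
\label{theorem_separation}
If $\det C_A=-1$, then $U$ is non-empty and every connected component
of $U$ meets $\calB$.
\end{theorem}

To prove this we construct in \S \ref{subsection_field} a vector field
on $\Sigma\setminus\calB$ without zeros in $U$. In \S
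\ref{subsection_completion} we compare it with the field $\xi_T$ of
Proposition \ref{proposition_index}.

\subsection{Construction of a vector field}
\label{subsection_field}

The bound on the global dimension enters only through the next lemma.

\begin{lemma}
\label{lemma_ext}
The class $\calX$ is closed under submodules and the class $\calN$ is
closed under quotients. If $X\in\calX$ is $\theta$-positive and
$N\in\calN$ is $\theta$-negative, then $\langle X,N\rangle\leq0$.
\end{lemma}

\begin{proof}
The assertion about $\calX$ is clear. Since $\Ext^4_A$ vanishes, the
functor $\Ext^3_A(M,-)$ is right exact for every module $M$. Hence
$\calN$ is closed under quotients.

Let $X\subseteq Y$, where $Y$ has projective dimension at most one,
and let $N\in\calN$. For $i\geq2$ the outer terms of the exact
sequence
\begin{equation*}
\Ext^i_A(Y,N)\to\Ext^i_A(X,N)\to\Ext^{i+1}_A(Y/X,N)
\end{equation*}
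are zero, so $\Ext^i_A(X,N)=0$. If $X$ is $\theta$-positive and $N$ is
$\theta$-negative, then also $\Hom_A(X,N)=0$ by Lemma
\ref{lemma_weights}(ii). Therefore
$\langle X,N\rangle=-\dim_k\Ext^1_A(X,N)\leq0$.
\end{proof}

Put $W=\Sigma\setminus\calB$. For $X\in\calX$ let $W_X$ be the set of
$\theta\in\Sigma$ for which $X$ is $\theta$-positive. Furthermore let
\begin{equation*}
W'=\{\theta\in\Sigma:\langle\theta,A\rangle<0\text{ and }
\langle\theta,N\rangle<0\text{ for some }N\in\calN\}.
\end{equation*}
These are open subsets of $W$, and they cover $W$. Indeed, suppose
that $\theta\in W$ lies in no $W_X$. By Lemma \ref{lemma_weights}(iii)
we have $\langle\theta,X\rangle\leq0$ for all $X\in\calX$. The numbers
$\langle\theta,P_i\rangle$ are then non-positive and not all zero, so
$\langle\theta,A\rangle<0$. Since $\theta\notin\calB$, it follows that
$\theta\in W'$.

Choose a locally finite partition of unity on $W$ subordinate to this
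cover. It consists of functions $\rho_X$ supported in $W_X$, indexed
by the isomorphism classes in $\calX$, and a function $\rho'$
supported in $W'$. We define a continuous map $x:W\to V$ by
\begin{equation}
\label{eqn_field}
x(\theta)=y(\theta)-\rho'(\theta)[A],\qquad
y(\theta)=\sum_X\rho_X(\theta)[X].
\end{equation}
Note that $y(\theta)\geq0$ and $\langle\theta,y(\theta)\rangle\geq0$.

\begin{lemma}
\label{lemma_field}
Let $\theta\in W$. Then $\langle\theta,x(\theta)\rangle>0$, and
$x(\theta)$ is not a negative multiple of $\theta$. In particular
$\xi_x$ has no zeros on $U\cap W$.
\end{lemma}

\begin{proof}
The vector $x(\theta)$ is a convex combination of vectors $[X]$ with
$\theta\in W_X$ and, if $\theta\in W'$, of $-[A]$. The function
$\langle\theta,-\rangle$ is positive on each of them. This proves the
first assertion.

Suppose that $x(\theta)=-c\theta$ with $c>0$. We distinguish two
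cases.

Case (i): $\langle\theta,-\rangle$ is negative on some module in
$\calN$. By Lemmas \ref{lemma_weights}(iii) and \ref{lemma_ext} there
is a $\theta$-negative module $N\in\calN$. Lemma \ref{lemma_ext} gives
$\langle y(\theta),N\rangle\leq0$, and hence
\begin{equation*}
0<-c\langle\theta,N\rangle=\langle x(\theta),N\rangle
=\langle y(\theta),N\rangle-\rho'(\theta)\dim_kN\leq0,
\end{equation*}
which is impossible.

Case (ii): $\langle\theta,-\rangle$ is non-negative on $\calN$. Then
$\rho'(\theta)=0$, so $\dim x(\theta)>0$. On the other hand
$\dim\theta=\langle\theta,DA\rangle\geq0$, which contradicts
$x(\theta)=-c\theta$.

Finally, if $\theta\in U\cap W$ and $x(\theta)=a\theta$, then
$a\,q(\theta)>0$ by the first assertion. Hence $a<0$, and this has
just been excluded.
\end{proof}

\subsection{Completion of the proof}
\label{subsection_completion}

\begin{proof}[Proof of Theorem \ref{theorem_separation}]
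Since $C_A$ has non-negative entries and determinant $-1$, we have
$n\geq2$. Thus Proposition \ref{proposition_index} applies. It shows
that $U$ is non-empty and provides a linear map $T$.

Suppose that a component $U_0$ of $U$ is disjoint from $\calB$, so
that $U_0\subseteq W$. For $\theta\in W$ and $t\in[0,1]$ put
\begin{equation*}
x_t(\theta)=(1-t)x(\theta)+tT\theta .
\end{equation*}
Then $\langle\theta,x_t(\theta)\rangle>0$. We claim that the set
\begin{equation*}
Z=\{(\theta,t)\in U_0\times[0,1]:x_t(\theta)\in\RR\theta\}
\end{equation*}
is compact. It is closed in $U_0\times[0,1]$. If it is not compact,
there is therefore a sequence $(\theta_m,t_m)$ in $Z$ which converges
to a point $(\theta,t)$ with $\theta$ on the boundary of $U_0$ in
$\Sigma$. Such a point satisfies $q(\theta)=0$.

If $\theta\in W$, then $x_t(\theta)\in\RR\theta$ by continuity. This
gives $\langle\theta,x_t(\theta)\rangle=0$, a contradiction.

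Now suppose that $\theta\in\calB$. Put $y_m=(1-t_m)y(\theta_m)$ and
$b_m=(1-t_m)\rho'(\theta_m)$. By (\ref{eqn_field}) we have
\begin{equation}
\label{eqn_sequence}
y_m-b_m[A]+t_mT\theta_m=-c_m\theta_m
\end{equation}
for some real number $c_m$, and $c_m>0$ because $q(\theta_m)<0$.
Applying $\langle\theta_m,-\rangle$ and dividing by $c_m$ gives
\begin{equation*}
\frac{\langle\theta_m,y_m\rangle}{c_m}
+\frac{b_m}{c_m}\big(-\langle\theta_m,A\rangle\big)
+\frac{t_m}{c_m}\langle\theta_m,T\theta_m\rangle=-q(\theta_m).
\end{equation*}
The right hand side tends to zero and the first term on the left is
non-negative. The numbers $-\langle\theta_m,A\rangle$ and
$\langle\theta_m,T\theta_m\rangle$ have positive limits, by Lemma
\ref{lemma_cone} and Proposition \ref{proposition_index}(i). Hence
$b_m/c_m\to0$ and $t_m/c_m\to0$. It now follows from
(\ref{eqn_sequence}) that $y_m/c_m\to-\theta$, and so $-\theta\geq0$.
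But Lemma \ref{lemma_cone} gives $\theta\geq0$, and $\theta\neq0$.
This contradiction proves the claim.

By (I2) we obtain $\ind(\xi_x,U_0)=\ind(\xi_T,U_0)$. The left hand
side is zero by Lemma \ref{lemma_field} and (I1), whereas the right
hand side is $1$ or $2$. Hence $U_0$ must meet $\calB$.
\end{proof}

\section{The Euler form on the separating cone}
\label{section_applications}

In this section we approximate the elements of $\calB$ by classes of
modules of projective dimension at most one. We then deduce Theorem
\ref{theorem_main} and Corollary \ref{corollary_main}.

\subsection{Presentations with small kernel}

The proof of the following lemma is a dimension count of the kind used
by Schofield \cite{Schofield} and Crawley-Boevey \cite{CB} for quiver
representations. Sharper results on general presentations are due to
Fei \cite{Fei}. We give the argument because we need it over an
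arbitrary field. Put $g=(\dim_kA)^2$.

\begin{lemma}
\label{lemma_kernel}
Let $P$ and $P'$ be projective modules and put $\theta=[P]-[P']$.
Assume that $\langle\theta,Q\rangle\geq0$ for every quotient $Q$ of
$DA$. Then there are an integer $e\geq1$ and a homomorphism
$d:(P')^e\to P^e$ with $\dim_k\ker d\leq eg$.
\end{lemma}

\begin{proof}
A bar will denote extension of scalars to an algebraic closure
$\bar k$ of $k$. Until the last step, homomorphisms are
$\bar A$-linear and dimensions are taken over $\bar k$. Put
$L=\overline{DA}$, and for an $\bar A$-module $M$ put
\begin{equation*}
w(M)=\dim\Hom(\bar P,M)-\dim\Hom(\bar P',M).
\end{equation*}
The function $w$ is additive on short exact sequences.

We first show that $w(M)\leq w(L)$ for every submodule $M$ of $L$. The
quotient $L/M$ is defined over a finite extension of $k$, say of
degree $f$. Restriction of scalars from this extension gives a
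quotient $Q$ of $(DA)^f$ with $\langle\theta,Q\rangle=f\,w(L/M)$. The
module $Q$ has a filtration whose factors are quotients of $DA$. Hence
$w(L/M)\geq0$, as required.

Now let $H=\Hom(\bar P',\bar P)$ and consider the variety
\begin{equation*}
Y=\{(d,\varphi)\in H\times\Hom(\bar P,L):\varphi\circ d=0\}.
\end{equation*}
The fibre of $Y$ over $d\in H$ is $\Hom(\coker d,L)$. Its dimension is
$\dim\coker d=w(L)+\dim\ker d$. If $h$ is the minimum of $\dim\ker d$
on $H$, we therefore have
\begin{equation}
\label{eqn_lower}
\dim Y\geq\dim H+w(L)+h.
\end{equation}

Next we stratify $Y$ by the rank of $\varphi$. On each of the finitely
many strata, taking the image of $\varphi$ defines a morphism to a
Grassmannian of subspaces of $L$, and this Grassmannian has dimension
at most $g$. A point in the fibre over a submodule $M$ consists of a
surjection $\varphi\in\Hom(\bar P,M)$ and an element $d$ of the kernel
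of $\varphi_*:H\to\Hom(\bar P',M)$. The map $\varphi_*$ is surjective
because $\bar P'$ is projective. Hence the fibre has dimension at most
$\dim H+w(M)$, and so
\begin{equation}
\label{eqn_upper}
\dim Y\leq g+\dim H+w(L).
\end{equation}

From (\ref{eqn_lower}) and (\ref{eqn_upper}) we obtain $h\leq g$.
Choose $d\in H$ with $\dim\ker d=h$. It is defined over a finite
extension of $k$, say of degree $e$, and restriction of scalars gives
the required homomorphism.
\end{proof}

\begin{proposition}
\label{proposition_nonpositive}
Every $\theta\in\calB$ is a limit of positive multiples of classes of
modules of projective dimension at most one. Consequently
$\langle\theta',\theta\rangle\leq0$ for all $\theta,\theta'\in\calB$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma_ext} the function $\langle\theta,-\rangle$ is
non-negative on the quotients of $DA$. We prove the first assertion
for every $\theta\in V$ with this property. For $\varepsilon>0$ the
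function $\langle\theta+\varepsilon[A],-\rangle$ is positive on the
finitely many classes of non-zero quotients of $DA$, and this remains
true after a small perturbation. By approximation and scaling we may
therefore assume that $\theta=[P]-[P']$ for projective modules $P$ and
$P'$.

Let $m\geq1$. Lemma \ref{lemma_kernel}, applied to $P^m$ and $(P')^m$,
gives an integer $e\geq1$ and a homomorphism
$d:(P')^{me}\to P^{me}$ with $\dim_k\ker d\leq eg$. Decompose
$(P')^{me}$ into indecomposable summands. Every non-zero subspace has
non-zero projection to one of them. Choosing summands successively, we
find a direct sum $R$ of at most $eg$ of them such that the projection
$\pi:(P')^{me}\to R$ is injective on $\ker d$. Then
\begin{equation*}
(d,\pi):(P')^{me}\to P^{me}\oplus R
\end{equation*}
is injective. Its cokernel $M$ has projective dimension at most one,
and
\begin{equation*}
\frac{[M]}{me}=\theta+\frac{[R]}{me},\qquad
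\frac{\dim_kR}{me}\leq\frac{g\dim_kA}{m}.
\end{equation*}
Letting $m$ tend to infinity proves the first assertion. The second
follows because each such $M$ belongs to $\calX$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{theorem_main}]
By Theorem \ref{theorem_separation} there exists
$\theta\in\calB\cap U$. Lemma \ref{lemma_cone} shows that $x=\theta$
satisfies (i). In particular the negative index of $q$ is at least
one.

Suppose that it equals one. By Lemma \ref{lemma_components} and
Theorem \ref{theorem_separation} there are $\theta,\theta'\in\calB$
which lie in different components of $U$. For $t\in[0,1]$,
Proposition \ref{proposition_nonpositive} gives
\begin{equation*}
q\big((1-t)\theta+t\theta'\big)\leq(1-t)^2q(\theta)+t^2q(\theta')<0.
\end{equation*}
Thus the radial projection of the segment from $\theta$ to $\theta'$
is a path in $U$. This contradiction proves (ii).
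\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary_main}]
Suppose that $\det C_A=-1$ and let $x$ be as in Theorem
\ref{theorem_main}(i).

In case (a), let $P$ be a projective generator and $I$ an injective
module with $[P]=[I]$. If the Euler form is symmetric, then
(\ref{eqn_coordinates}) gives $[A]=[DA]$, so such modules exist. The
vectors $x$ and $\Phi x$ are non-negative and non-zero, and every
$P_i$ is a summand of $P$. Hence
\begin{equation*}
0\leq\langle x,I\rangle=\langle x,P\rangle
=-\langle P,\Phi x\rangle<0,
\end{equation*}
which is absurd. Case (b) contradicts the existence of $x$, and case
(c) contradicts Theorem \ref{theorem_main}(ii). Finally (d) is a
special case of (c), because $q([A])=\dim_kA>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKT}
P.~Baumann, J.~Kamnitzer and P.~Tingley, \emph{Affine
Mirkovi\'c--Vilonen polytopes}, Publ. Math. Inst. Hautes \'Etudes Sci.
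\textbf{120} (2014), 113--205.

\bibitem{BF}
W.~D. Burgess and K.~R. Fuller, \emph{On quasihereditary rings}, Proc.
Amer. Math. Soc. \textbf{106} (1989), 321--328.

\bibitem{BFVZ}
W.~D. Burgess, K.~R. Fuller, E.~R. Voss and B.~Zimmermann-Huisgen,
\emph{The Cartan matrix as an indicator of finite global dimension for
Artinian rings}, Proc. Amer. Math. Soc. \textbf{95} (1985), 157--165.

\bibitem{ChenGuo}
L.~Chen and Q.~Guo, \emph{The Cartan determinant conjecture for
representation-finite Artin algebras}, arXiv:2610.14638.

\bibitem{CB}
W.~Crawley-Boevey, \emph{On homomorphisms from a fixed representation
to a general representation of a quiver}, Trans. Amer. Math. Soc.
\textbf{348} (1996), 1909--1919.

\bibitem{Eilenberg}
S.~Eilenberg, \emph{Algebras of cohomologically finite dimension},
Comment. Math. Helv. \textbf{28} (1954), 310--319.

\bibitem{Enomoto}
H.~Enomoto, \emph{The Cartan determinant conjecture for
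representation-finite algebras}, arXiv:2608.23132.

\bibitem{Fei}
J.~Fei, \emph{Tropical $F$-polynomials \& general presentations},
J. London Math. Soc. \textbf{107} (2023), 2079--2120.

\bibitem{FZH}
K.~R. Fuller and B.~Zimmermann-Huisgen, \emph{On the generalized
Nakayama conjecture and the Cartan determinant problem}, Trans. Amer.
Math. Soc. \textbf{294} (1986), 679--691.

\bibitem{Happel}
D.~Happel, \emph{A family of algebras with two simple modules and
Fibonacci projective dimensions}, Arch. Math. \textbf{57} (1991),
133--139.

\bibitem{Hirsch}
M.~W. Hirsch, \emph{Differential topology}, Graduate Texts in
Mathematics 33, Springer, 1976.

\bibitem{King}
A.~D. King, \emph{Moduli of representations of finite-dimensional
algebras}, Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem{LSZ}
Y.~Liu, Y.~Shen and Z.~Zhang, \emph{Cartan determinants in algebraic
geometry}, arXiv:2609.29598.

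\bibitem{Saorin}
M.~Saor\'{\i}n, \emph{Monoid gradings on algebras and the Cartan
determinant conjecture}, Proc. Edinburgh Math. Soc. \textbf{41}
(1998), 539--551.

\bibitem{Schofield}
A.~Schofield, \emph{General representations of quivers}, Proc. London
Math. Soc. \textbf{65} (1992), 46--64.

\bibitem{Wilson}
G.~V. Wilson, \emph{The Cartan map on categories of graded modules},
J. Algebra \textbf{85} (1983), 390--398.

\bibitem{Zacharia}
D.~Zacharia, \emph{On the Cartan matrix of an Artin algebra of global
dimension two}, J. Algebra \textbf{82} (1983), 353--357.

\end{thebibliography}

\end{document}
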